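\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,left=3.3cm,right=3.3cm,top=3cm,bottom=3.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Nbb}{\mathbb{N}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Qcal}{\mathcal{Q}}
\newcommand{\nuest}{\nu_{\mathrm{est}}}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\ha}{\widehat{a}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Deconvolution of repeated measurements by a doubling argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
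\maketitle

\begin{abstract}
Capitao-Miniconi, Gassiat and Leh\'ericy showed that two measurements of a light-tailed signal, with independent errors of unknown distribution, determine the law of the signal up to translation, and that a minimum contrast estimator recovers its density at the rate $(\log\log n/\log n)^{2\beta/\rho}$. We give short, self-contained proofs of both theorems. Identifiability reduces to the fact that $2^\ell\neq 2$ for $\ell\geq 2$. The same computation, carried out with norms, is a stability inequality. It gives the rate for the same estimator without any compactness argument or empirical process theory, and without the second moment assumption on the noise.
\end{abstract}

\section{Introduction}

In the repeated measurements model, one wants to recover the distribution of a signal $X$ from several observations of it, each with its own additive error. Kotlarski \cite{Kot67} proved that two observations suffice when no characteristic function vanishes, and the estimators of \cite{LV98} and \cite{CK15} rest on his result. Capitao-Miniconi, Gassiat and Leh\'ericy \cite{CGL24} allow the characteristic functions to vanish, and ask instead that the signal have light tails. Their two central results are an identifiability theorem and its quantitative counterpart, a rate of convergence for a density estimator (Theorems~1 and~2 there). The rate is obtained from the general theory of deconvolution with unknown noise developed in \cite{GLL22}, \cite{CG22} and \cite{CGL23}.

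We derive both results from one identity. Let $\phi$ and $\psi$ be two candidates for the characteristic function of the signal, and let $D=\phi-\psi$. Then
\begin{equation}
\label{eq:doubling}
\phi(2t)\psi(t)^2-\psi(2t)\phi(t)^2=\psi(t)^2D(2t)-\psi(2t)\big(\phi(t)+\psi(t)\big)D(t).
\end{equation}
Near the origin, the left-hand side is controlled by the observations, and the right-hand side behaves like $D(2t)-2D(t)$. Once the means have been matched, $D$ has no term of degree less than two. Doubling the variable then multiplies each of its coefficients by at least $4$, which the term $2D(t)$ cannot offset. We use this in two ways.

\begin{itemize}
\item We prove the identifiability theorem, for both the signal and the noise, by looking at the term of lowest degree in \eqref{eq:doubling}. See Theorem~\ref{thm:id}.
\item We prove the rate of convergence by taking norms in \eqref{eq:doubling}. See Proposition~\ref{prop:char} and Theorem~\ref{thm:density}. The estimator is that of \cite{CGL24}, and the bound is uniform over larger classes of noise. We also make explicit the translation which has to appear in the loss, see Remark~\ref{rem:translation}.
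\end{itemize}

Several of the underlying ideas are old. Comparing a characteristic function with a dilation of itself goes back at least to P\'olya \cite{Pol23}, and is used for a different deconvolution problem in \cite{Bel03}. Restricting Cauchy's equation to the diagonal is the standard way to prove its stability \cite{Hye41,Gaj91}. The elimination of the noise by cross-multiplication, and the contrast built on it, come from \cite{GLL22,CGL24}. Polynomial extrapolation of a characteristic function known near the origin, with the help of Legendre polynomials, comes from \cite{Mei07}. What we add is the observation that \eqref{eq:doubling} can replace the whole analysis of the contrast.

Sections~\ref{sec:setting} to~\ref{sec:rates} contain the statements, Section~\ref{sec:discussion} comments on the scope of the method, and Section~\ref{sec:proofs} contains the proofs.

\section{Setting and identifiability theorem}
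\label{sec:setting}

We observe independent copies $Y_1,\dots,Y_n$ of
\begin{equation}
\label{eq:model}
Y=(Y^{(1)},Y^{(2)})=(X+\varepsilon^{(1)},\,X+\varepsilon^{(2)})\in\Rbb^d\times\Rbb^d,
\end{equation}
where $X$ is independent of $\varepsilon=(\varepsilon^{(1)},\varepsilon^{(2)})$. We write $\Phi_U(t)=\Ebb[e^{it^\top U}]$ for any random vector $U$, and $\|\cdot\|$ for the Euclidean norm. The assumptions are those of \cite{CGL24}.
\begin{itemize}
\item[\textbf{(H1)}] The two errors $\varepsilon^{(1)}$, $\varepsilon^{(2)}$ are independent.
\item[\textbf{(H2)}] For some $\rho,A,B>0$, one has $\Ebb[e^{\lambda^\top X}]\leq Ae^{B\|\lambda\|^\rho}$ for every $\lambda\in\Rbb^d$.
\end{itemize}
Assumption \textbf{(H2)} implies that $\Phi_X$ is entire, that is, the sum of a power series converging on all of $\Cbb^d$.

\begin{theorem}[{\cite[Theorem 1]{CGL24}}]
\label{thm:id}
Let $(X,\varepsilon)$ and $(X',\tilde\varepsilon)$ satisfy \textbf{(H1)} and \textbf{(H2)} and give the same law to $Y$ in \eqref{eq:model}. Set $a=\Ebb[X]-\Ebb[X']$. Then $X$ has the law of $X'+a$, and $\varepsilon$ has the law of $\tilde\varepsilon-(a,a)$.
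\end{theorem}

We prove this in Section~\ref{proof:id}.

Several earlier results are close to Theorem~\ref{thm:id}. Miller \cite{Mil70} treats three random vectors with analytic characteristic functions. Evdokimov and White \cite{EW12} allow arbitrary zeros when one error has exponential tails, and \cite{GG21} gives a version without analyticity. Passing to $(Y^{(1)},Y^{(1)}-Y^{(2)})$ exchanges the roles of $X$ and $\varepsilon^{(1)}$, so such a tail condition may equally be put on the signal. The case $\rho<2$ is in \cite{GLL22}. The recent argument of \cite{Luo26}, which conditions on a large gap between the measurements, needs assumptions on the tails of the noise.

The shortest earlier proof that we know is Kotlarski's, applied near the origin. One forms the quotient $\Phi_X/\Phi_{X'}$, shows that it satisfies Cauchy's equation in two variables, solves that equation or the differential equation derived from it, and continues the solution analytically. The proof in \cite{CGL24} follows this plan, treating modulus and argument separately. Ours has no quotient or logarithm and no equation to solve. Since Kotlarski's proof is already short, the larger saving is in Theorem~\ref{thm:density}.

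\section{Estimation procedure}
\label{sec:procedure}

We recall the estimator of \cite{CGL24}. For a multi-index $j$, let $|j|$ be the sum of its entries. For a power series $F(z)=\sum_j c_jz^j$, let $T_mF(z)=\sum_{|j|\leq m}c_jz^j$. Fix $\rho_0\geq1$ and $S,\nuest,c_h>0$. For $\rho\in[1,\rho_0]$, let $\Upsilon_{\rho,S}$ be the set of entire functions $\phi(z)=\sum_{j\in\Nbb^d}c_jz^j$ such that
\begin{equation*}
c_0=1,\qquad \overline{c_j}=(-1)^{|j|}c_j,\qquad |c_j|\leq S^{|j|}\,|j|^{-|j|/\rho}\quad (j\neq0).
\end{equation*}
The middle condition says that $\overline{\phi(t)}=\phi(-t)$ on $\Rbb^d$. This set is stable under every $T_m$.

Let $\tilde\phi_n(s,t)=\frac1n\sum_{\ell=1}^n\exp(is^\top Y_\ell^{(1)}+it^\top Y_\ell^{(2)})$ and $K=[-\nuest,\nuest]^{2d}$. The contrast is
\begin{equation*}
M_n(\phi)=\int_K|G_n(\phi)|^2,\qquad
G_n(\phi)(s,t)=\phi(s+t)\tilde\phi_n(s,0)\tilde\phi_n(0,t)-\tilde\phi_n(s,t)\phi(s)\phi(t).
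\end{equation*}
With $L_n=\log n/\log\log n$, the tuning parameters are
\begin{equation*}
k_n=\lceil 2\rho_0L_n\rceil,\qquad m_{n,\rho}=\lfloor \rho L_n/4\rfloor,\qquad h_{n,\rho}=c_h\,m_{n,\rho}^{1/\rho}/S.
\end{equation*}
Let $\hPhi_{n,\rho}$ be any measurable minimizer of $M_n$, up to $1/n$, among the polynomials of total degree at most $k_n$ in $\Upsilon_{\rho,S}$. The density $f$ of $X$ is estimated by
\begin{equation*}
\widehat f_{n,\rho}(x)=\frac1{(2\pi)^d}\int_{[-h_{n,\rho},h_{n,\rho}]^d}e^{-it^\top x}\,T_{m_{n,\rho}}\hPhi_{n,\rho}(t)\,dt.
\end{equation*}
The data do not determine the location of the signal. The estimator places its mean at $\widehat\mu=-i\nabla\hPhi_{n,\rho}(0)$, so it translates the signal by
\begin{equation*}
\ha=\widehat\mu-\Ebb[X].
\end{equation*}
If $\Phi_X\in\Upsilon_{\rho,S}$, then $\ha\in[-2S,2S]^d$. We write $\phi_a(t)=e^{ia^\top t}\phi(t)$ for $a\in\Rbb^d$.

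\section{Rates of convergence}
\label{sec:rates}

For $\nu\in(0,\nuest]$ and $c(\nu)>0$, let $\Qcal(\nu,c(\nu))$ be the set of noise distributions that satisfy \textbf{(H1)} and for which $|\Phi_{\varepsilon^{(1)}}|$ and $|\Phi_{\varepsilon^{(2)}}|$ are at least $c(\nu)$ on $[-\nu,\nu]^d$. We measure a power series $F(z)=\sum_jc_jz^j$, in any number of variables, by the norms
\begin{equation*}
N_r(F)=\sum_j|c_j|\,r^{|j|},\qquad r>0.
\end{equation*}
We first bound the error on the characteristic function near the origin.

\begin{proposition}
\label{prop:char}
There are $r,C,n_0>0$, depending only on $d,\rho_0,S,\nuest,\nu,c(\nu)$, such that for all $n\geq n_0$, $\rho\in[1,\rho_0]$, $\Phi_X\in\Upsilon_{\rho,S}$ and all noise distributions in $\Qcal(\nu,c(\nu))$,
\begin{equation*}
\Ebb\Big[N_r\big(\hPhi_{n,\rho}-(\Phi_X)_{\ha}\big)^2\Big]\leq \frac{C^{k_n}}{n}=n^{-1+o(1)}.
\end{equation*}
\end{proposition}

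We prove this in Section~\ref{proof:char}.

\subsection{Upper bound}

Let $\Psi(\rho,S,\beta,c_\beta)$ be the set of laws $\Pbb_X$ having a density $f$ and satisfying $\Phi_X\in\Upsilon_{\rho,S}$ and $\int_{\Rbb^d}|\Phi_X(t)|^2(1+\|t\|^2)^\beta dt\leq c_\beta$. The norm of $L^2(\Rbb^d)$ is written $\|\cdot\|_2$, and the law of the noise is written $\Qbb$.

\begin{theorem}[{cf.\ \cite[Theorem 2]{CGL24}}]
\label{thm:density}
Let $0<c_h\leq 1/(20d)$, $\nu\in(0,\nuest]$ and $c(\nu),\beta,c_\beta>0$. There are $C$ and $n_0$ such that, for $n\geq n_0$,
\begin{equation*}
\sup_{\rho\in[1,\rho_0]}\ \sup_{\substack{\Pbb_X\in\Psi(\rho,S,\beta,c_\beta)\\ \Qbb\in\Qcal(\nu,c(\nu))}}
\left(\frac{\log n}{\log\log n}\right)^{2\beta/\rho}
\Ebb\Big[\big\|\widehat f_{n,\rho}-f(\cdot-\ha)\big\|_2^2\Big]\leq C.
\end{equation*}
\end{theorem}

We prove this in Section~\ref{proof:density}. The hypotheses are weaker than those of \cite{CGL24}, which requires a bound $\Ebb\|\varepsilon\|^2\leq E$ and takes $c_h\leq e^{-(5d+3)/2}$, a number smaller than $1/(20d)$.

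\begin{remark}
\label{rem:translation}
In \cite{CGL24} the loss is written $\|\widehat f_{n,\rho}-f\|_2^2$, with no centering condition. It has to be read up to translation, as in Theorem~\ref{thm:id}. Indeed, let $X$ have a smooth compactly supported density and let $b\neq0$. The signal $X$ with the constant noise $(b,b)$ and the signal $X+b$ without noise give the same observations. Both lie in the classes when $S,c_\beta,E$ are large and $c(\nu)\leq1$, and no estimator converges to both densities. Under either of the usual centering conditions, Theorem~\ref{thm:density} gives the rate for $f$ itself.
\begin{itemize}
\item If $\Ebb[X]=0$, the loss in the theorem equals $\|\widehat f_{n,\rho}(\cdot+\widehat\mu)-f\|_2^2$. One may also impose $\nabla\phi(0)=0$ in the minimization, so that $\ha=0$. The proof is unchanged, since it compares the minimizer only with $T_{k_n}\Phi_X$.
\item If $\Ebb[\varepsilon^{(1)}]=0$ and $\Ebb\|\varepsilon\|^2\leq E$, use $\widehat f_{n,\rho}(\cdot+\widehat\mu-\bar Y)$, where $\bar Y$ is the average of the $Y_\ell^{(1)}$. The theorem bounds its distance to $f(\cdot-b)$, where $b=\bar Y-\Ebb[X]$ satisfies $\Ebb\|b\|^2=O(1/n)$. With $\gamma=\min(\beta,1)$, Plancherel's formula gives $\Ebb\|f(\cdot-b)-f\|_2^2\leq4c_\beta\,\Ebb\|b\|^{2\gamma}=O(n^{-\gamma})$, which is negligible.
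\end{itemize}
\end{remark}

The only earlier proof of this rate that we know is the one in \cite{CGL24}. It invokes a proposition of \cite{CGL23}, itself based on \cite{CG22} and \cite{GLL22}, and then the proof of the upper bound in \cite{GLL22}. These are written for $\rho<2$, and have to be carried over to larger $\rho$. That route first obtains consistency by compactness and then studies the contrast near the true parameter. Here a deterministic inequality (Lemma~\ref{lem:stability}) applies to all candidates at once, and the only probabilistic input is the variance of an empirical mean.

\section{Discussion and perspectives}
\label{sec:discussion}

The proof of Theorem~\ref{thm:id} uses only the laws of $Y^{(1)}$, $Y^{(2)}$ and $Y^{(1)}+Y^{(2)}$. When $d=1$ and the noise has all its moments, it amounts to the elementary relation between cumulants
\begin{equation*}
\kappa_\ell(Y^{(1)}+Y^{(2)})-\kappa_\ell(Y^{(1)})-\kappa_\ell(Y^{(2)})=(2^\ell-2)\,\kappa_\ell(X).
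\end{equation*}
Eliminating the noise before expanding is what makes those moments unnecessary. The proof applies whenever $\Phi_X$ and $\Phi_{X'}$ are real analytic on $\Rbb^d$. It therefore covers signals with exponential tails, in line with \cite{EW12}.

The method depends on both coordinates carrying the same signal, so it does not replace \cite{GLL22} for general multivariate signals. We have not revisited the lower bound or the adaptive procedures of \cite{CGL24}.

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:id}}
\label{proof:id}

Moving the mean of each signal into its noise, we may assume that $X$ and $X'$ are centered. Let $\phi=\Phi_X$ and $\psi=\Phi_{X'}$, and let $q_1,q_2,\tilde q_1,\tilde q_2$ be the characteristic functions of the errors. The laws of $Y^{(1)}$, $Y^{(2)}$ and $Y^{(1)}+Y^{(2)}$ give
\begin{equation*}
\phi q_1=\psi\tilde q_1,\qquad \phi q_2=\psi\tilde q_2,\qquad \phi(2t)q_1(t)q_2(t)=\psi(2t)\tilde q_1(t)\tilde q_2(t).
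\end{equation*}
Multiply the third equation by $\psi(t)^2$ and substitute the first two. Near $0$ we may cancel $q_1q_2$, so both sides of \eqref{eq:doubling} vanish there.

Suppose that $D=\phi-\psi$ is not zero, and let $D_\ell$ be the nonzero homogeneous term of lowest degree $\ell$ in its power series. By centering, $\ell\geq2$. The term of degree $\ell$ on the right of \eqref{eq:doubling} is then $(2^\ell-2)D_\ell\neq0$, a contradiction. Hence $\phi=\psi$.

It follows that $q_1=\tilde q_1$ and $q_2=\tilde q_2$ wherever $\phi\neq0$. This set is dense in $\Rbb^d$ because $\phi$ is analytic and $\phi(0)=1$. By continuity the equalities hold everywhere, and by \textbf{(H1)} the two noises have the same law. \qed

\subsection{Proof of Proposition \ref{prop:char}}
\label{proof:char}

The norm $N_r$ is submultiplicative and nondecreasing in $r$, and $|F|\leq N_r(F)$ on the cube of half-side $r$ centered at $0$. Comparing term by term, we have for $\lambda\geq1$
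\begin{equation}
\label{eq:scaling}
N_{\lambda r}(T_mF)\leq\lambda^mN_r(F),\qquad N_r(F-T_mF)\leq\lambda^{-m-1}N_{\lambda r}(F).
\end{equation}
There are at most $d^\ell$ multi-indices with $|j|=\ell$, and $(y/\ell)^\ell\leq e^y$ for $y\geq0$. Taking $y=(2dSr)^\rho$, we get for every $\phi\in\Upsilon_{\rho,S}$
\begin{equation}
\label{eq:growth}
N_r(\phi)\leq1+\sum_{\ell\geq1}2^{-\ell}(y/\ell)^{\ell/\rho}\leq2\exp\big((2dSr)^\rho\big).
\end{equation}
Define
\begin{equation*}
R_{\phi,\psi}(s,t)=\phi(s+t)\psi(s)\psi(t)-\psi(s+t)\phi(s)\phi(t).
\end{equation*}
The first lemma is the preceding proof written with norms.

\begin{lemma}
\label{lem:stability}
Let $\phi,\psi$ be entire with $T_1\phi=T_1\psi$, and suppose that $N_{2r}(\phi-1)$ and $N_{2r}(\psi-1)$ are at most $1/10$. Then $N_{2r}(\phi-\psi)\leq6N_r(R_{\phi,\psi})$.
\end{lemma}

\begin{proof}
With $D=\phi-\psi$, identity \eqref{eq:doubling} reads
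\begin{equation*}
D(2t)=R_{\phi,\psi}(t,t)+\big(1-\psi(t)^2\big)D(2t)+\psi(2t)\big(\phi(t)+\psi(t)\big)D(t).
\end{equation*}
Apply $N_r$. We have $N_r(F(2\,\cdot))=N_{2r}(F)$, and restriction to the diagonal does not increase $N_r$. Since $T_1D=0$, \eqref{eq:scaling} gives $N_r(D)\leq N_{2r}(D)/4$. Thus
\begin{equation*}
N_{2r}(D)\leq N_r(R_{\phi,\psi})+\Big(0.1\times2.1+\frac{1.1\times2.2}{4}\Big)N_{2r}(D),
\end{equation*}
and the bracket equals $0.815<5/6$.
\end{proof}

The second lemma is a standard comparison of norms on polynomials.

\begin{lemma}
\label{lem:poly}
If $F$ is a polynomial in $p$ variables of total degree at most $k$, then
\begin{equation*}
N_\nu(F)\leq2^p\,16^k\Big(\frac1{(2\nu)^p}\int_{[-\nu,\nu]^p}|F|^2\Big)^{1/2}.
\end{equation*}
\end{lemma}

\begin{proof}
By scaling, assume that $\nu=1$ and that the mean of $|F|^2$ on the cube is $1$. The Legendre polynomials
\begin{equation*}
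\Lambda_\ell(x)=\frac{\sqrt{2\ell+1}}{2^\ell\,\ell!}\,\frac{d^\ell}{dx^\ell}(x^2-1)^\ell
\end{equation*}
are orthonormal for the uniform probability on $[-1,1]$. Since $N_1((x^2-1)^\ell)=2^\ell$, this formula gives $N_1(\Lambda_\ell)\leq\sqrt{2\ell+1}\binom{2\ell}{\ell}\leq8^\ell$. Now $F$ is a combination of the products $\Lambda_{j_1}(x_1)\cdots\Lambda_{j_p}(x_p)$, $|j|\leq k$, with coefficients of modulus at most $1$. Hence
\begin{equation*}
N_1(F)\leq\sum_{|j|\leq k}8^{|j|}\leq16^k\sum_{j\in\Nbb^p}2^{-|j|}=2^p\,16^k.\qedhere
\end{equation*}
\end{proof}

We now prove the proposition. Write $k=k_n$, $\hPhi=\hPhi_{n,\rho}$, $\Phi=\Phi_X$ and $P=T_k\Phi$. The constant $C\geq1$ may change from line to line. Both $C$ and the threshold on $n$ depend only on the parameters listed in the statement. As $k\log k\sim2\rho_0\log n$, for large $n$
\begin{equation}
\label{eq:tail}
N_{2\nuest}(\Phi-P)\leq\sum_{\ell>k}\big(2dS\nuest\,k^{-1/\rho_0}\big)^\ell=n^{-2+o(1)}\leq\frac1n.
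\end{equation}

\medskip
\noindent\emph{The contrast controls $R_{\hPhi,P}$.}
We have $\Phi_Y(s,t)=\Phi(s+t)\Phi_\varepsilon(s,t)$. By \textbf{(H1)}, replacing $\tilde\phi_n$ with $\Phi_Y$ therefore turns $G_n(\phi)$ into $\Phi_\varepsilon R_{\phi,\Phi}$. Characteristic functions are bounded by $1$, and by \eqref{eq:growth} the elements of $\Upsilon_{\rho,S}$ are bounded by $C$ on $[-2\nuest,2\nuest]^d$. Set $\Delta=\tilde\phi_n-\Phi_Y$. Using \eqref{eq:tail}, we get on $K$, for all $\phi\in\Upsilon_{\rho,S}$,
\begin{equation*}
\big|G_n(\phi)-\Phi_\varepsilon R_{\phi,P}\big|(s,t)\leq C\Big(|\Delta(s,t)|+|\Delta(s,0)|+|\Delta(0,t)|+\frac1n\Big).
\end{equation*}
The right-hand side does not depend on $\phi$. Its norm $Z$ in $L^2(K)$ satisfies $\Ebb[Z^2]\leq C/n$, because $\Ebb|\Delta|^2\leq1/n$ at every point. Since $R_{P,P}=0$, we have $M_n(\hPhi)\leq M_n(P)+1/n\leq Z^2+1/n$, and so
\begin{equation*}
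\big\|\Phi_\varepsilon R_{\hPhi,P}\big\|_{L^2(K)}\leq M_n(\hPhi)^{1/2}+Z\leq2Z+n^{-1/2}.
\end{equation*}
On $[-\nu,\nu]^{2d}$ we have $|\Phi_\varepsilon|\geq c(\nu)^2$, and $R_{\hPhi,P}$ is a polynomial of degree at most $3k$. Lemma~\ref{lem:poly} gives
\begin{equation}
\label{eq:residual}
\Ebb\big[N_\nu(R_{\hPhi,P})^2\big]\leq C^k/n.
\end{equation}

\medskip
\noindent\emph{$R_{\hPhi,P}$ controls the error.}
By the definition of $\ha$, we have $T_1\hPhi=T_1(P_{\ha})$. Since $\ha\in[-2S,2S]^d$,
\begin{equation}
\label{eq:shift}
N_u\big(e^{i\ha^\top t}\big)\leq e^{2dSu}\qquad\text{for all }u>0.
\end{equation}
With \eqref{eq:growth}, this shows that $N_1(\hPhi)$ and $N_1(P_{\ha})$ are at most $C$. By \eqref{eq:scaling} with $m=0$, both $N_{2r}(\hPhi-1)$ and $N_{2r}(P_{\ha}-1)$ are then at most $2rC$ when $r\leq1/2$. Fix a constant $r\leq\min(\nu,1/2)$ for which this bound is at most $1/10$. Since $R_{\hPhi,P_{\ha}}(s,t)=e^{i\ha^\top(s+t)}R_{\hPhi,P}(s,t)$, Lemma~\ref{lem:stability} and \eqref{eq:tail} give
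\begin{equation*}
N_r(\hPhi-\Phi_{\ha})\leq N_{2r}(\hPhi-P_{\ha})+N_r(P_{\ha}-\Phi_{\ha})\leq6e^{4dSr}N_\nu(R_{\hPhi,P})+\frac{e^{2dSr}}{n}.
\end{equation*}
The proposition now follows from \eqref{eq:residual}. \qed

\subsection{Proof of Theorem \ref{thm:density}}
\label{proof:density}

Keep the notation above, and write $m=m_{n,\rho}$ and $h=h_{n,\rho}$. Constants may now also depend on $c_h,\beta,c_\beta$. For $n$ large, uniformly in $\rho\in[1,\rho_0]$, we have $L_n/8\leq m\leq k\leq\log n$ and $r\leq h\leq CL_n$.

The Fourier transform of $f(\cdot-\ha)$ is $\Phi_{\ha}$, which has the same modulus as $\Phi$ on $\Rbb^d$. By Plancherel's formula,
\begin{equation*}
(2\pi)^d\big\|\widehat f_{n,\rho}-f(\cdot-\ha)\big\|_2^2\leq(2h)^d\,N_h(T_m\hPhi-\Phi_{\ha})^2+c_\beta h^{-2\beta},
\end{equation*}
and by \eqref{eq:scaling},
\begin{equation*}
N_h(T_m\hPhi-\Phi_{\ha})\leq(h/r)^mN_r(\hPhi-\Phi_{\ha})+2^{-m-1}N_{2h}(\Phi_{\ha}).
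\end{equation*}
Since $m^{m/\rho}\leq(\log n)^{L_n/4}=n^{1/4}$, we have $(h/r)^m\leq C^kn^{1/4}$. By Proposition~\ref{prop:char}, the first term on the right has second moment at most $C^kn^{-1/2}$. Next, $4dSh=4dc_hm^{1/\rho}\leq m^{1/\rho}/5$, so \eqref{eq:growth} and \eqref{eq:shift} give $N_{2h}(\Phi_{\ha})\leq2e^{2m/5}$. The second term is thus at most $(e^{2/5}/2)^m\leq(3/4)^m$. Altogether,
\begin{equation*}
\Ebb\Big[\big\|\widehat f_{n,\rho}-f(\cdot-\ha)\big\|_2^2\Big]\leq CL_n^d\Big(C^kn^{-1/2}+(3/4)^{L_n/4}\Big)+CL_n^{-2\beta/\rho}.
\end{equation*}
Because $C^k=n^{o(1)}$, the first summand tends to zero faster than any power of $1/L_n$. For large $n$ it is therefore at most $L_n^{-2\beta}\leq L_n^{-2\beta/\rho}$, which proves the theorem. \qed

\begin{thebibliography}{CGL24}

\bibitem[Bel03]{Bel03}
D.~Belomestny. Rates of convergence for constrained deconvolution problem. arXiv:math/0306237, 2003.

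\bibitem[CG22]{CG22}
J.~Capitao-Miniconi and \'E.~Gassiat. Deconvolution of spherical data corrupted with unknown noise. arXiv:2203.00654, 2022.

\bibitem[CGL23]{CGL23}
J.~Capitao-Miniconi, \'E.~Gassiat and L.~Leh\'ericy. Support and distribution inference from noisy data. arXiv:2304.09452, 2023.

\bibitem[CGL24]{CGL24}
J.~Capitao-Miniconi, \'E.~Gassiat and L.~Leh\'ericy. Deconvolution of repeated measurements corrupted by unknown noise. arXiv:2409.02014, 2024.

\bibitem[CK15]{CK15}
F.~Comte and J.~Kappus. Density deconvolution from repeated measurements without symmetry assumption on the errors. \emph{J. Multivariate Anal.} 140 (2015), 31--46.

\bibitem[EW12]{EW12}
K.~Evdokimov and H.~White. Some extensions of a lemma of Kotlarski. \emph{Econometric Theory} 28 (2012), 925--932.

\bibitem[Gaj91]{Gaj91}
Z.~Gajda. On stability of additive mappings. \emph{Internat. J. Math. Math. Sci.} 14 (1991), 431--434.

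\bibitem[GG21]{GG21}
C.~Gaillac and E.~Gautier. Nonparametric classes for identification in random coefficients models when regressors have limited variation. arXiv:2105.11720, 2021.

\bibitem[GLL22]{GLL22}
\'E.~Gassiat, S.~Le~Corff and L.~Leh\'ericy. Deconvolution with unknown noise distribution is possible for multivariate signals. \emph{Ann. Statist.} 50 (2022), 303--323.

\bibitem[Hye41]{Hye41}
D.~H.~Hyers. On the stability of the linear functional equation. \emph{Proc. Nat. Acad. Sci. USA} 27 (1941), 222--224.

\bibitem[Kot67]{Kot67}
I.~Kotlarski. On characterizing the gamma and the normal distribution. \emph{Pacific J. Math.} 20 (1967), 69--76.

\bibitem[Luo26]{Luo26}
Y.~Luo. A tail-geometric approach to Kotlarski's lemma with order statistics. arXiv:2611.23642, 2026.

\bibitem[LV98]{LV98}
T.~Li and Q.~Vuong. Nonparametric estimation of the measurement error model using multiple indicators. \emph{J. Multivariate Anal.} 65 (1998), 139--165.

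\bibitem[Mei07]{Mei07}
A.~Meister. Deconvolving compactly supported densities. \emph{Math. Methods Statist.} 16 (2007), 63--76.

\bibitem[Mil70]{Mil70}
P.~G.~Miller. Characterizing the distributions of three independent $n$-dimensional random variables, $X_1,X_2,X_3$, having analytic characteristic functions by the joint distribution of $(X_1+X_3,X_2+X_3)$. \emph{Pacific J. Math.} 35, no.~2 (1970).

\bibitem[P\'ol23]{Pol23}
G.~P\'olya. Herleitung des Gau{\ss}schen Fehlergesetzes aus einer Funktionalgleichung. \emph{Math. Z.} 18 (1923), 96--108.

\end{thebibliography}

\end{document}
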